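\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\ii}{\textup{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
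\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A short proof of a mating theorem]{A short proof that Siegel and parabolic quadratic polynomials are mateable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_\theta(z)=e^{2\pi\ii\theta}z+z^2$. Fu and Yang proved that $f_\theta$ and $f_\nu$ have a conformal mating, unique up to M\"obius conjugacy, when $\theta$ is of bounded type and $\nu$ is rational. We give a short proof. Apart from textbook material, it uses only the fact that bounded type Siegel disks are quasi-disks with a critical point on the boundary.

The main step is to multiply a hyperbolic metric by a weight, so that the Siegel boundary comes to finite distance and the map still does not decrease lengths. The gluing is then read off from the preimages of one annulus. The same argument covers two bounded type Siegel polynomials and two parabolic polynomials.
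\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mating and definitions}

Mating, which goes back to Douady and Hubbard \cite{Dou83}, builds a rational map from two polynomials by gluing their filled Julia sets. Let $f$ be a monic quadratic polynomial with connected filled Julia set $K(f)$, and let $\Phi:\C\setminus K(f)\to\C\setminus\ov\D$ be its B\"ottcher map. If the Julia set $J(f)$ is locally connected, then $\Phi^{-1}$ extends continuously to the unit circle. This gives the \emph{Carath\'eodory loop}
\[
\eta:\T=\R/\Z\to J(f),\qquad \eta(t)=\Phi^{-1}(e^{2\pi\ii t}),
\]
which is onto and satisfies $f(\eta(t))=\eta(2t)$. For two such polynomials $f_1,f_2$, \emph{ray equivalence} $\sim_r$ is the equivalence relation on $K(f_1)\sqcup K(f_2)$ generated by $\eta_1(t)\sim_r\eta_2(-t)$. We work with the same notion of mating as \cite{YZ01} and \cite{FY23}. Other notions are compared in \cite{PM12}.

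\begin{defi}[Conformal mating]
A \emph{conformal mating} of $f_1$ and $f_2$ is a quadratic rational map $F$ for which there are continuous maps $\phi_i:K(f_i)\to\EC$, $i=1,2$, such that
\begin{enumerate}
\item $\phi_i\circ f_i=F\circ\phi_i$, and $\phi_i$ is conformal in the interior of $K(f_i)$;
\item the combined map $K(f_1)\sqcup K(f_2)\to\EC$ is onto, and its fibers are exactly the classes of $\sim_r$.
\end{enumerate}
\end{defi}

By compactness, the $\phi_i$ then induce a homeomorphism from $(K(f_1)\sqcup K(f_2))/\!\sim_r$ onto $\EC$.

\subsection{History and results}

Put $f_\theta(z)=e^{2\pi\ii\theta}z+z^2$ for $\theta\in\R$. Milnor \cite{Mil04} asked whether $f_\theta$ and $f_\nu$ have a conformal mating whenever their Julia sets are locally connected and $\theta+\nu\notin\Z$. Local connectivity is due to Douady and Hubbard \cite{DH85} for rational rotation numbers, and to Petersen \cite{Pet96} for irrationals of bounded type.

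Yampolsky and Zakeri \cite{YZ01} answered the question for two numbers of bounded type, using a Blaschke model and complex a priori bounds. Ha\"issinsky and Tan Lei \cite{HT04} treated two rational numbers. The mixed case is the main theorem of Fu and Yang \cite[Theorem A]{FY23}, and our aim is a simpler proof of that theorem. Our argument treats the two polynomials separately, so it gives the three cases together.

\begin{thmx}\label{thm:A}
Suppose that each of $\theta,\nu\in\R$ is rational or of bounded type, and that $\theta+\nu\notin\Z$. Then
\begin{equation}\label{eq:F}
F(z)=\frac{e^{2\pi\ii\theta}z+z^2}{1+e^{2\pi\ii\nu}z}
\end{equation}
is a conformal mating of $f_\theta$ and $f_\nu$, and every conformal mating of $f_\theta$ and $f_\nu$ is M\"obius conjugate to $F$. In particular, this holds for every $\theta$ of bounded type and every rational $\nu$.
\end{thmx}

The map $F$ has degree two because $\theta+\nu\notin\Z$. It fixes $0$ and $\infty$ with multipliers $e^{2\pi\ii\theta}$ and $e^{2\pi\ii\nu}$. Up to a change of coordinate it is the candidate used in \cite{YZ01} and \cite{FY23}.

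\subsection{Contraction and the idea of the proof}

The proof in \cite{FY23} has three parts. The first is a contraction lemma near Siegel boundaries, quoted from Wang, Yang, Zhang and Zhang \cite{WYZZ}, whose proof takes up most of that paper. The second is a local connectivity theorem for a class of rational maps containing $F$. The third codes the dynamical planes by drops, limbs, spines and itineraries. The later work of Fu and Zhang \cite{FZ24}, which mates $f_\theta$ with postcritically finite polynomials, also rests on the lemma of \cite{WYZZ}.

We use none of these three parts. We remove from the sphere two forward invariant continua, one at each of the fixed points $0$ and $\infty$. This leaves an annulus $A$ whose preimage is an annulus inside $A$. There are then two things to do.

First, we show that the inverse branches of all iterates are equicontinuous up to $\partial A$. The difficulty is at the boundary of a Siegel disk $\Delta$. Let $\rho$ be the hyperbolic density of $A$. We define a number $\delta(z)$ which measures the distance from $z$ to $\Delta$ in the linearizing coordinate. A pullback can increase $\delta$ only where it contracts the hyperbolic metric by a definite factor, and then at most by a fixed power of that factor. So for large $L$ no inverse branch expands the metric $\delta^{1/L}\rho\,|dz|$, and the branches are uniformly H\"older continuous near $\partial\Delta$.

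Second, we pull back a parametrization of $A$. The resulting annuli collapse onto a loop $\gamma$, and for a polynomial this is the Carath\'eodory loop. A point which lies in all of the annuli is visited by $\gamma$ only once. This observation identifies the fibers of the gluing, with no need for a coding.

Several ideas are borrowed. The definite hyperbolic contraction near the other preimage of $\Delta$ was used by Petersen \cite{Pet96} and McMullen \cite{McM98}. The alternative between such a contraction and staying near an arc of controlled dynamical length is central in \cite{WYZZ}, and $\delta$ is related to the minimal neighborhoods of Zhang \cite{Zha08}. What we add is the use of $\delta$ as a weight, which reduces the study of long pullbacks to an inequality for one step. The core curve of $A$ is an equator, a familiar way to recognize hyperbolic postcritically finite matings (see \cite{Mey14}). Lifting a homeomorphism repeatedly to obtain a semiconjugacy is the method of Rees \cite{Ree92} and Shishikura \cite{Shi00}.

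The lemma of \cite{WYZZ} and the local connectivity theorem \cite[Theorem B]{FY23} hold for maps of any degree. We do not reprove them in that generality.

\subsection{Organization of the paper}

In \S\ref{sec:contraction} we define the annulus and prove the equicontinuity. In \S\ref{sec:loop} we construct the limit loop. In \S\ref{sec:proof} we compare the loops of $f_\theta$, $f_\nu$ and $F$ and deduce Theorem \ref{thm:A}. We write $a\lesssim b$ if $a\leqslant Cb$ for a constant $C$ independent of the points and iterates involved, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Contraction on a backward invariant annulus}\label{sec:contraction}

In this section and the next, $f$ is any one of the maps $f_\theta$, $f_\nu$, $F$ of Theorem \ref{thm:A}, and $\sigma$ is the M\"obius involution with $f\circ\sigma=f$.

\subsection{Cores and the annulus}

Each of the fixed points $0$ and $\infty$ of $f$ is the center of a Siegel disk, or parabolic, or superattracting. The following is the one result beyond textbook material that we need. It is also an input to \cite{WYZZ} and \cite{FY23}.

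\begin{thm}[Zhang \cite{Zha11}]\label{thm:Zhang}
A fixed Siegel disk with bounded type rotation number of a rational map of degree at least two is a quasi-disk, and its boundary contains a critical point.
\end{thm}

On the closure of such a disk $\Delta$, the map $f$ is therefore conjugate to an irrational rotation of $\ov\D$. If $F$ has Siegel disks at both $0$ and $\infty$, their closures are disjoint. Otherwise the two boundaries would share a dense orbit and coincide, so the closures would fill the sphere and leave no room for $\sigma(\Delta)$.

A Siegel boundary, a cycle of immediate parabolic basins and a superattracting fixed point each contain a critical point, and $f$ has only two. Hence each of $0$ and $\infty$ accounts for exactly one critical point, and a parabolic one has a single cycle of immediate basins.

Consider a parabolic one, with multiplier $e^{2\pi\ii q/p}$, where $p\geqslant1$ and $q$ are coprime. Let $v$ be the critical value in its basin. By the Leau--Fatou theory \cite[\S10]{Mil06}, on some half-plane $\{\re w>a\}$ there are univalent maps $\Psi_j$, $j\in\Z/p\Z$, one into each immediate basin, such that
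\begin{equation}\label{eq:Fatou}
f(\Psi_j(w))=\Psi_{j+1}(w+1)\quad\text{and}\quad \Psi_j(w)\sim a_jw^{-1/p}\ \text{ as } w\to\infty.
\end{equation}
Here $a_j\neq0$, and the second formula is written in a local coordinate centered at the fixed point.

If the images of the $\Psi_j$ omit $v$, then lifting $\Psi_{j+1}(w+1)$ by $f$ extends each $\Psi_j$ to $\{\re w>a-1\}$, with the same properties. This cannot go on forever, since a non-constant meromorphic function on $\C$ cannot omit $J(f)$. So $v$ lies in one of the images at some stage. After relabeling and translating $w$, we have $v=\Psi_0(1)$. The images of $\{\re w>1\}$ omit $v$, so all the $\Psi_j$ are defined on $\{\re w>0\}$.

\begin{defi}[Cores]
The \emph{core} at the center of a Siegel disk $\Delta$ is $\ov\Delta$. The core at a parabolic fixed point $x$ is
\[
\{x\}\cup\bigcup_{j}\Psi_j\big(\{\re w\geqslant 1/2\}\big),
\]
a union of $p$ closed Jordan disks, called \emph{petals}, which meet only at $x$. A core at the point $\infty$ of a polynomial is any forward invariant, locally connected continuum in the basin of $\infty$ which has connected complement and contains $\infty$ in its interior.
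\end{defi}

Let $P$ and $Q$ be cores at the two fixed points, in either order. They are disjoint, forward invariant, locally connected continua, with connected complements and non-empty interiors. Each contains exactly one critical value. We write $v=f(c)$ for the one in $P$, and put
\[
A=\EC\setminus(P\cup Q),\qquad U=\EC\setminus Q.
\]
Let $P_n,Q_n,A_n,U_n$ be the preimages of $P,Q,A,U$ under the iterate $f^n$.

\begin{lem}\label{lem:annuli}
For all $n\geqslant0$:
\begin{enumerate}
\item $U_n$ is a topological disk containing $P$, and $f:U_{n+1}\to U_n$ is a double covering branched only over $v$;
\item $A_n$ is an annulus separating $P$ from $Q$, we have $A_{n+1}\subset A_n$, and $f^n:A_n\to A$ is a covering of degree $2^n$;
\item $A_n$ contains all repelling periodic points of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $P_n$ and $Q_n$ are disjoint and increase with $n$. So $U_n$ contains $v$ but not the other critical value, and (a) follows by induction. By (a) and its analogue with $P$ and $Q$ exchanged, $P_n$ and $Q_n$ are disjoint continua with connected complements. This gives (b). No core contains a repelling periodic point, which gives (c).
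\end{proof}

\subsection{A weighted hyperbolic metric}\label{subsec:metric}

In this subsection $P=\ov\Delta$ is a closed Siegel disk. We use a M\"obius coordinate in which $\infty\in\Int Q$, so that $U$ is bounded. Put $d(z)=\dist(z,\Delta)$. Fix $r>0$ with $\{d\leqslant3r\}\subset U$, and let $N=\{d\leqslant r\}$.

\begin{prop}\label{prop:Holder}
There is $\beta\in(0,1]$ such that
\[
|b'(z)|\lesssim d(z)^{\beta-1}
\]
for all $z\in A\cap N$, all $n\geqslant 0$ and all local branches $b$ of $f^{-n}$ at $z$.
\end{prop}

Let $\Delta'=\sigma(\Delta)$. This is a quasi-disk contained in $A\setminus A_1$. We have $f^{-1}(\ov\Delta)=\ov\Delta\cup\ov{\Delta'}$ and $c\in\partial\Delta\cap\partial\Delta'$. By Theorem \ref{thm:Zhang}, the linearizing map $\Delta\to\D$ extends to a quasiconformal homeomorphism $H$ of $\C$. Then
\begin{equation}\label{eq:isometry}
|H(f(x))-H(f(y))|=|H(x)-H(y)|\quad\text{for }x,y\in\ov\Delta.
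\end{equation}
Put $d_H(z)=\dist(H(z),\D)$. We use two standard facts; see \cite[Chapter 3]{AIM09} and \cite{GH12}.

\begin{itemize}
\item[(Q1)] $H$ is quasisymmetric and locally bi-H\"older. That is, there is $\kappa\geqslant1$ such that, for $t\geqslant1$,
\[
|x-z|\leqslant t|y-z|\ \Longrightarrow\ |H(x)-H(z)|\lesssim t^\kappa|H(y)-H(z)|,
\]
the same holds for $H^{-1}$, and both maps are $1/\kappa$-H\"older on bounded sets. In particular $d^{\kappa}\lesssim d_H\lesssim d^{1/\kappa}$ on $A$.
\item[(Q2)] Each complementary component $\Omega$ of a quasi-circle in $\C$ is a uniform domain. That is, any $x,y\in\Omega$ are joined by an arc $\alpha:[0,\ell]\to\Omega$, parametrized by length, with $\ell\lesssim|x-y|$ and $\dist(\alpha(s),\partial\Omega)\gtrsim\min\{s,\ell-s\}$.
\end{itemize}
Taking for $y$ a nearest point of the disk in (Q1), we get, for $z\in A$ and $t\geqslant 1$,
\begin{align}
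|x-z|\lesssim t\,d(z)\ &\Longrightarrow\ |H(x)-H(z)|\lesssim t^\kappa d_H(z),\label{eq:qs1}\\
|H(x)-H(z)|\lesssim d_H(z)\ &\Longrightarrow\ |x-z|\lesssim d(z).\label{eq:qs2}
\end{align}

We now replace $d_H$ by a comparable quantity which behaves better under pullback.

\begin{defi}[Test disks]
A \emph{test disk} at $z\in A$ is a univalent map $\psi:\D\to U$ with $\psi(0)=z$ and $\psi(1/2)\in\ov\Delta$. Its \emph{size} is
\[
\size(\psi)=\diam H\big(\psi(\D)\cap\ov\Delta\big).
\]
\end{defi}

\begin{lem}\label{lem:test}
If $\psi$ is a test disk at $z$, then
\begin{equation}\label{eq:test}
d_H(z)\leqslant|H(y)-H(z)|\lesssim\size(\psi)\quad\text{for all }y\in\psi(\D)\cap\ov\Delta.
\end{equation}
Every $z\in A\cap N$ has a test disk of size $\lesssim d_H(z)$.
\end{lem}

\begin{proof}
Let $x=\psi(1/2)$. By Koebe's theorems, $\psi(\D)$ contains a round disk about $x$ of radius $\asymp|x-z|$. Since $\ov\Delta$ is connected and $|x-z|\lesssim\diam\Delta$, there is $x'\in\psi(\D)\cap\ov\Delta$ with $|x'-x|\asymp|x-z|$. By (Q1),
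\[
|H(z)-H(x)|\lesssim|H(x')-H(x)|\leqslant\size(\psi).
\]
Also $|H(y)-H(x)|\leqslant\size(\psi)$, and \eqref{eq:test} follows. For the last claim, take $\psi(\zeta)=z+2(x-z)\zeta$, where $x\in\ov\Delta$ is nearest to $z$, and use \eqref{eq:qs1}.
\end{proof}

By \eqref{eq:test}, there is $\delta_0>0$ such that all test disks at points of $A\setminus N$ have size at least $\delta_0$. For $z\in A$ define
\[
\delta(z)=\inf\big(\{\delta_0\}\cup\{\size(\psi):\psi\text{ is a test disk at }z\}\big).
\]
Then $\delta=\delta_0$ on $A\setminus N$, and Lemma \ref{lem:test} gives $\delta\asymp d_H$ on $A$.

Let $\rho$ and $\rho_1$ be the hyperbolic densities of $A$ and $A_1$. Since $f:A_1\to A$ is a covering and $A_1\subset A$,
\[
\Lambda(w):=|f'(w)|\,\frac{\rho(f(w))}{\rho(w)}=\frac{\rho_1(w)}{\rho(w)}\geqslant1\quad\text{for }w\in A_1.
\]
As $A$ is a bounded subset of the simply connected domain $\EC\setminus\ov\Delta$, Koebe's theorem gives $\rho\gtrsim1/d$ on $A$. The set $N\cup f^{-1}(N)$ is compact in $U$, so $\rho\asymp1/d$ on its intersection with $A$.

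\begin{lem}\label{lem:key}
There is $L\geqslant\kappa$ such that $\delta(w)\leqslant\Lambda(w)^L\,\delta(f(w))$ for all $w\in A_1$.
\end{lem}

\begin{proof}
Write $z=f(w)$ and $\Lambda=\Lambda(w)$. There is nothing to prove if $\delta(z)=\delta_0$. So assume $\delta(z)<\delta_0$, and in particular $z\in N$. On the compact set $f^{-1}(N)$, the map $f$ has no pole, and $c$ is its only critical point and the only preimage of $v$. Hence
\begin{equation}\label{eq:local}
|f'(w)|\asymp|w-c|\geqslant d(w),\qquad |z-v|\asymp|w-c|^2,\qquad |f'(w)|\,d(w)\asymp\Lambda\,d(z).
\end{equation}

\medskip
\textbf{Step 1.} \emph{We always have $\delta(w)\lesssim\Lambda^\kappa\delta(z)$.}

Choose $x_1,x_2\in\ov\Delta$ with $|x_1-w|=d(w)$ and $|x_1-x_2|\asymp d(w)$. By Taylor's formula and \eqref{eq:local},
\[
|f(x_i)-z|\lesssim|f'(w)|\,d(w)+d(w)^2\lesssim\Lambda\,d(z),\qquad i=1,2.
\]
Using (Q1), \eqref{eq:isometry} and \eqref{eq:qs1} in turn, we get
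\[
d_H(w)\leqslant|H(w)-H(x_1)|\lesssim|H(x_2)-H(x_1)|=|H(f(x_2))-H(f(x_1))|\lesssim\Lambda^\kappa d_H(z).
\]

\medskip
\textbf{Step 2.} \emph{There is a constant $M$ such that $\dist(w,\Delta')>Md(w)$ implies $\delta(w)\leqslant\delta(z)$.}

The implied constants in this step do not depend on $M$. Let $\psi$ be a test disk at $z$ of size at most $2\delta(z)$, and put $E=\psi(\D)\cap\ov\Delta$. By \eqref{eq:test} and \eqref{eq:qs2},
\[
|y-z|\lesssim d(z)\quad\text{for all }y\in E.
\]
On the other hand $|w-c|>Md(w)$, because $c\in\partial\Delta'$. So \eqref{eq:local} gives
\[
|z-v|\gtrsim M|f'(w)|\,d(w)\gtrsim Md(z).
\]
If $M$ is large, then $v\notin E$, and so $\psi(\D)$ contains no critical value. Thus there is a univalent map $\psi_1:\D\to U$ with $f\circ\psi_1=\psi$ and $\psi_1(0)=w$. Koebe's distortion theorem for $\psi_1$ and $\psi$, together with \eqref{eq:local}, gives
\[
|\psi_1(1/2)-w|\asymp|\psi_1'(0)|=\frac{|\psi'(0)|}{|f'(w)|}\asymp\frac{|\psi(1/2)-z|}{|f'(w)|}\lesssim\frac{d(z)}{|f'(w)|}\lesssim d(w).
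\]
The point $\psi_1(1/2)$ lies in $\ov\Delta\cup\ov{\Delta'}$, and for large $M$ it is too close to $w$ to lie in $\ov{\Delta'}$. So $\psi_1$ is a test disk at $w$. Since $f$ maps $\psi_1(\D)\cap\ov\Delta$ into $E$, \eqref{eq:isometry} gives $\size(\psi_1)\leqslant\size(\psi)$. Taking the infimum over $\psi$ proves the claim. We now fix $M$.

\medskip
\textbf{Step 3.} \emph{There is a constant $\lambda>1$ such that $\dist(w,\Delta')\leqslant Md(w)$ implies $\Lambda\geqslant\lambda$.}

We first bound the hyperbolic distance in $A$ from $w$ to $\Delta'$. Take an arc as in (Q2) in $\Delta'$, from a point within $2Md(w)$ of $w$ to a point at least $\frac13\diam\Delta'$ away from it. On this arc there is a point $y$ with
\[
|y-w|\lesssim d(w)\quad\text{and}\quad d(y)\geqslant\dist(y,\partial\Delta')\gtrsim d(w).
\]
By (Q2) for $\C\setminus\ov\Delta$, the points $w$ and $y$ are joined by an arc of length $\lesssim d(w)$ along which $d\asymp d(w)$. If $d(w)$ is less than a suitable constant $r_1>0$, this arc lies in $A\cap N$, and so it has bounded hyperbolic length. Otherwise $w$ lies in the compact subset $f^{-1}(N)\cap\{d\geqslant r_1\}$ of $A$. In both cases the distance is bounded.

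Take a universal covering $\D\to A$ sending $0$ to $w$. Since $\Delta'\cap A_1=\emptyset$, the preimage of $A_1$ omits a point $\zeta$ with $|\zeta|$ bounded away from $1$. By the Schwarz lemma, $\Lambda$ is at least the ratio of the hyperbolic densities of $\D\setminus\{\zeta\}$ and $\D$ at $0$. That is,
\[
\Lambda\geqslant\frac{1-|\zeta|^2}{2|\zeta|\log(1/|\zeta|)}\geqslant\lambda>1.
\]

\medskip
Finally, let $C\geqslant 1$ be the constant of Step 1 and choose $L\geqslant\kappa$ with $\lambda^{L-\kappa}\geqslant C$. In the situation of Step 2 the lemma holds because $\Lambda\geqslant1$. In that of Step 3 it holds because $C\Lambda^\kappa\leqslant\Lambda^L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Holder}]
Put $\mu=\delta^{1/L}\rho$. Lemma \ref{lem:key} says that
\[
\mu(w)\leqslant|f'(w)|\,\mu(f(w))\quad\text{for }w\in A_1.
\]
By the chain rule, $\mu(b(z))\,|b'(z)|\leqslant\mu(z)$. By (Q1) we have $\mu\gtrsim d^{\kappa/L-1}\gtrsim1$ on $A$, and $\mu\lesssim d^{\beta-1}$ on $A\cap N$ with $\beta=1/(\kappa L)$.
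\end{proof}

\subsection{Lifts of small paths}

We return to arbitrary cores and measure diameters in the spherical metric.

\begin{lem}\label{lem:paths}
For every $\varepsilon>0$ there is $\varepsilon'>0$ such that, for all $n\geqslant0$, every lift under $f^n$ of a path in $A$ of diameter less than $\varepsilon'$ has diameter less than $\varepsilon$.
\end{lem}

\begin{proof}
By compactness, it suffices to find a neighborhood $V$ of each $x\in\ov A$ such that all lifts of paths in $V\cap A$ have diameter less than $\varepsilon$. Let $\MP$ be the closure of the union of the orbits of the critical values. It is infinite and forward invariant. It meets $\ov A\cup J(f)$ only in Siegel boundaries and parabolic fixed points, so there are three cases.

\medskip
\textbf{Case 1}: $x\notin\MP$. On a disk about $x$ disjoint from $\MP$, all branches of all $f^{-n}$ are defined and omit $\MP$. By Montel's theorem they are equicontinuous at $x$.

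\medskip
\textbf{Case 2}: $x$ is on the boundary of a Siegel disk $\Delta$. We use the notation of \S\ref{subsec:metric}. Let $W\subset N$ be the preimage under $H$ of a small round disk about $H(x)$. Then $W\cap A=W\setminus\ov\Delta$ is simply connected, so every lift of a path in this set is its image under a branch $b$ of $f^{-n}$ defined on the whole set. If $z,z'\in A$ are close to $x$, the arc of (Q2) joining them lies in $W\setminus\ov\Delta$. Integrating Proposition \ref{prop:Holder} along it gives $|b(z)-b(z')|\lesssim|z-z'|^\beta$.

\medskip
\textbf{Case 3}: $x$ is a parabolic fixed point. Near $x$ the two branches of $f^{-1}$ are $b$ and $\sigma\circ b$, where $b(x)=x$. The point $\sigma(x)\in J(f)$ is strictly preperiodic, so it is not in $\MP$. By Case 1, there is a disk $W$ about $x$, in the domain of $b$ and of diameter less than $\varepsilon$, such that all lifts of paths in $\sigma(W)$ have diameter less than $\varepsilon$.

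By \eqref{eq:Fatou}, each petal has angle $\pi/p$ at $x$ and is centered on an attracting direction. So near $x$ the set $A$ lies in the sectors of angle $3\pi/(2p)$ centered on the repelling directions. On these sectors, taken with small radius, $b^k\to x$ uniformly \cite[\S10]{Mil06}. Hence $x$ has a neighborhood $V$ with $b^k(V\cap A)\subset W$ for all $k\geqslant0$. A lift under $f^n$ of a path $\alpha$ in $V\cap A$ is either $b^n\circ\alpha$, or a lift of $\sigma\circ b^k\circ\alpha$ under $f^{n-k}$ for some $1\leqslant k\leqslant n$. In both cases its diameter is less than $\varepsilon$.
\end{proof}

\section{The limit loop}\label{sec:loop}

\subsection{Collapsing the annuli}

Let $\Sigma=\R\times(0,1)$ and $\ov\Sigma=\R\times[0,1]$.

\begin{defi}[Charts]
A \emph{chart} of $A_n$ is a continuous map $u:\ov\Sigma\to\EC$ with $u(t+1,s)=u(t,s)$ which induces a homeomorphism $\T\times(0,1)\to A_n$, such that $u(t,0)\in P_n$, $u(t,1)\in Q_n$, and the loops $u(\cdot,s)$, $0<s<1$, have $P$ on their left.
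\end{defi}

The annulus $A$ has a chart. Indeed, $P$ and $Q$ are locally connected, so by Carath\'eodory's theorem a conformal map from a round annulus onto $A$ extends continuously to the boundary.

\begin{prop}\label{prop:loop}
Let $u$ be a chart of $A$. There are charts $u_n$ of $A_n$ and a continuous loop $\gamma:\T\to\ov A$ with
\[
f^n(u_n(t,s))=u(2^nt,s)\quad\text{and}\quad f(\gamma(t))=\gamma(2t),
\]
such that:
\begin{enumerate}
\item $u_n(t,s)\to\gamma(t)$ uniformly on $\ov\Sigma$;
\item for each $t$ there are $(t_n,s_n)\in\ov\Sigma$ with $u_n(t_n,s_n)=\gamma(t)$ and $t_n\to t$;
\item each point of $\bigcap_nA_n$ equals $\gamma(t)$ for exactly one $t\in\T$;
\item if $t\mapsto\gamma(t+\tau)$ also semiconjugates angle doubling to $f$, then $\tau=0$ in $\T$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1} (Shrinking). Call a continuous map $\xi:\Sigma\to A_n$ with $f^n\circ\xi=u$ a \emph{lift of level $n$}. Since $u$ is uniformly continuous, Lemma \ref{lem:paths} shows that the lifts of all levels form a uniformly equicontinuous family. In particular they extend to $\ov\Sigma$. We claim that for each $C>0$,
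\begin{equation}\label{eq:shrink}
\diam\xi\big([t-C,t+C]\times[0,1]\big)\to0
\end{equation}
as the level of $\xi$ tends to infinity, uniformly in $\xi$ and $t$.

Integer translates of lifts are lifts, so we may assume $t\in[0,1]$. If the claim fails, some sequence of lifts $\xi_k$, with levels tending to infinity, converges locally uniformly on $\ov\Sigma$ to a non-constant map $\xi_\infty$. Give $\Sigma$ the complex structure in which $u$ is holomorphic. Then the $\xi_k$ and $\xi_\infty$ are holomorphic. By Lemma \ref{lem:annuli}(c) there is $x\in\Sigma$ with $u(x)\in J(f)$, and then $\xi_\infty(x)\in J(f)$. By Hurwitz's theorem, some neighborhood $V$ of $\xi_\infty(x)$ lies in $\xi_k(\Sigma)$ for all large $k$. So $V\subset\bigcap_n A_n$, and the iterates of $f$ omit $P$ on $V$. This contradicts Montel's theorem.

\medskip
\textbf{Step 2} (The inverse of $f$ on the strip). Fix a lift $\xi$ of level one. Since $A_1\subset A$, we can write $\xi=u\circ g$ with $g=(g_1,g_2):\Sigma\to\Sigma$ continuous. By Lemma \ref{lem:annuli}(b), $\xi$ has period $2$ in $t$, and over one period $\xi(\cdot,s)$ is a simple loop with $P$ on its left and $Q$ on its right.

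Use a coordinate with $0\in\Int P$ and $\infty\in\Int Q$, and choose continuous arguments of $u$ and $\xi$ on $\ov\Sigma$. The functions $\arg u(t,s)-2\pi t$ and $\arg\xi(t,s)-\pi t$ are continuous and periodic in $t$, hence bounded. Also $(\arg u)\circ g-\arg\xi$ is constant on $\Sigma$. So there is $C>0$ with
\begin{equation}\label{eq:half}
|g_1(t,s)-t/2|\leqslant C/2\quad\text{on }\Sigma.
\end{equation}

\medskip
\textbf{Step 3} (Nested boxes). Since $f\circ u\circ g=u$, the map $u\circ g^n$ is a lift of level $n$. By Lemma \ref{lem:annuli}(b),
\[
u_n(t,s):=u\big(g^n(2^nt,s)\big)
\]
extends to a chart of $A_n$. We have $u_0=u$ and $f(u_{n+1}(t,s))=u_n(2t,s)$. Consider the compact sets
\[
B_n(t)=u_n\big([t-2^{-n}C,\,t+2^{-n}C]\times[0,1]\big).
\]
By \eqref{eq:half}, $|t'-2^{n+1}t|\leqslant C$ implies $|g_1(t',s)-2^nt|\leqslant C$. Hence $B_{n+1}(t)\subset B_n(t)$. By \eqref{eq:shrink}, these sets shrink uniformly in $t$ to a point, which we call $\gamma(t)$. This gives (a) and (b). By (a), $\gamma$ is continuous and $f(\gamma(t))=\gamma(2t)$.

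Let $z\in\bigcap_nA_n$. For each $n$ there is exactly one $(t_n,s_n)\in\T\times[0,1]$ with $u_n(t_n,s_n)=z$. By (a), $\gamma(t)=z$ for any limit point $t$ of the sequence $t_n$. By (b), $\gamma(t)=z$ forces $t_n\to t$. This proves (c).

Under the hypothesis of (d), we have $\gamma(2t+2\tau)=f(\gamma(t+\tau))=\gamma(2t+\tau)$ for all $t$. So $\tau$ is a period of $\gamma$. Since $\bigcap_nA_n\neq\emptyset$ by Lemma \ref{lem:annuli}(c), part (c) gives $\tau=0$.
\end{proof}

\subsection{The loop of a polynomial}

\begin{cor}\label{cor:poly}
Let $f$ be $f_\theta$ or $f_\nu$, and let $P$ be the core at $0$. For any core $Q$ at $\infty$ and any chart $u$, the loop $\gamma$ is the Carath\'eodory loop $\eta$. Moreover, $K(f)=J(f)\cup\bigcup_nP_n$, and $\bigcup_nP_n$ is dense in $K(f)$.
\end{cor}

\begin{proof}
For $R>1$ close to $1$, the equipotential $E(t)=\Phi^{-1}(Re^{2\pi\ii t})$ lies in $A$, with $P$ on its left and $Q$ on its right. So $E(t)=u(t+a(t),s(t))$ for continuous $1$-periodic functions $a$ and $s$. Put $R_n=R^{1/2^n}$. The lifts of $t\mapsto E(2^nt)$ under $f^n$ are the curves $\Phi^{-1}(R_ne^{2\pi\ii(t+k/2^n)})$, $k\in\Z$. Hence there are $\tau_n\in\T$ with
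\[
u_n\big(t+2^{-n}a(2^nt),\,s(2^nt)\big)=\Phi^{-1}\big(R_ne^{2\pi\ii(t+\tau_n)}\big).
\]
Pass to a subsequence along which $\tau_n\to\tau$. By Proposition \ref{prop:loop}(a), $\Phi^{-1}(R_ne^{2\pi\ii t})\to\gamma(t-\tau)$ uniformly. By the maximum principle, $\Phi^{-1}(R_nz)$ then converges uniformly on $1\leqslant|z|\leqslant2$. So $\Phi^{-1}$ extends continuously to the unit circle, and $\eta(t)=\gamma(t-\tau)$. By Proposition \ref{prop:loop}(d), $\tau=0$.

Clearly $P_n\subset K(f)$. A point of $K(f)\setminus\bigcup_nP_n$ lies in every $A_n$, hence in $\gamma(\T)=J(f)$. Finally, $\eta(t)$ is the limit of the points $u_n(t,0)\in P_n$.
\end{proof}

This proof did not assume that $J(f)$ is locally connected. So it also recovers that result of \cite{DH85} and \cite{Pet96} for $f_\theta$ and $f_\nu$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

We mark the objects attached to $F$ with a tilde. Let $\wt P$ and $\wt Q$ be the cores of $F$ at $0$ and $\infty$. Fix a chart $\wt u$ of $\wt A$, and let $\wt u_n$ and $\gamma$ be given by Proposition \ref{prop:loop}.

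\subsection{The semiconjugacy}

In this subsection $f=f_\theta$, its core at $0$ is $P$, and its Carath\'eodory loop is $\eta$.

\begin{lem}\label{lem:h}
There is an orientation-preserving homeomorphism $h:\EC\to\EC$ such that $Q:=h^{-1}(\wt Q)$ is a core of $f$ at $\infty$, and $h$ restricts to a conjugacy from $f|_P$ to $F|_{\wt P}$ which is conformal in $\Int P$ and sends $v$ to $\wt v$.
\end{lem}

\begin{proof}
In the Siegel case, define $h$ on $P$ by the two linearizing maps, rotated so that $h(v)=\wt v$. In the parabolic case, put $h(0)=0$ and $h=\wt\Psi_j\circ\Psi_j^{-1}$ on the rest of the $j$-th petal. For both maps, the direction of petal $j+1$ is that of petal $j$ turned by $2\pi\theta$. So $h$ preserves the cyclic order of the petals.

Identify $\EC\setminus P$ and $\EC\setminus\wt P$ with $\D$ by Riemann maps which send $\infty$, respectively an interior point of $\wt Q$, to $0$. In both cases $h|_{\partial P}$ induces an orientation-preserving homeomorphism $\chi$ of $\partial\D$. For any increasing homeomorphism $R$ of $[0,1]$, the formula
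\[
h(R(r)\zeta)=r\chi(\zeta),\qquad |\zeta|=1,\quad 0\leqslant r<1,
\]
extends $h$ to the sphere. There are $0<r_1<r_2<1$ with $\{|z|\leqslant r_1\}\subset\wt Q\subset\{|z|\leqslant r_2\}$. Take $R(r)=\varepsilon r$ for $r\leqslant r_2$, so that $\{|z|\leqslant\varepsilon r_1\}\subset Q\subset\{|z|\leqslant\varepsilon r_2\}$. In this coordinate $f(z)=O(z^2)$. So for small $\varepsilon$, the set $Q$ lies in the basin of $\infty$ and $f(Q)\subset Q$.
\end{proof}

From now on we use this core $Q$ for $f$.

\begin{lem}\label{lem:hn}
There are homeomorphisms $h_n:U_n\to\wt U_n$ such that $h_0=h|_U$, $F\circ h_{n+1}=h_n\circ f$, and $h_{n+1}=h_n$ on $P_n$.
\end{lem}

\begin{proof}
We first show that $P_m\setminus\{v\}$ is connected for all $m\geqslant0$. The only point whose removal can disconnect $P$ is a parabolic fixed point, so $E=P\setminus\{f^m(v)\}$ is connected. The orbit of $v$ is infinite, so $v\in f^{-j}(E)$ for $0\leqslant j<m$. The preimage under $f$ of a connected set containing $v$ is connected, because every non-empty relatively open and closed part of it maps onto that set and hence contains $c$. Thus $f^{-m}(E)$ is connected. It is obtained from the continuum $P_m$ by deleting finitely many points, among them $v$. So it is dense in $P_m\setminus\{v\}$, which is therefore connected.

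Suppose that $h_0,\dots,h_n$ have been found. Then $h_n(v)=\wt v$, and $F\circ h_n=h_n\circ f$ on $P_n$. By Lemma \ref{lem:annuli}(a), there is a homeomorphism $k:U_{n+1}\to\wt U_{n+1}$ with $F\circ k=h_n\circ f$, and it satisfies $k\circ\sigma=\wt\sigma\circ k$. At each $x\in P_n$ we have
\[
h_n(x)=k(x)\quad\text{or}\quad h_n(x)=\wt\sigma(k(x)).
\]
Both hold if $x=c$. On $P_n\setminus\{c\}$ exactly one holds, and the choice is locally constant.

We claim that it is constant. For $n=0$ this is so because $P\setminus\{c\}$ is connected. For $n\geqslant1$ we also have $h_n\circ\sigma=\wt\sigma\circ h_n$. So the choice is a locally constant function of $f(x)$, which ranges over the connected set $P_{n-1}\setminus\{v\}$. Now take $h_{n+1}=k$ or $h_{n+1}=\wt\sigma\circ k$ accordingly.
\end{proof}

Since $F^n\circ h_n=h\circ f^n$, the map $h_n$ sends $P_n$ onto $\wt P_n$ and is conformal in $\Int P_n$. So the maps $h_n|_{P_n}$ combine to a bijection
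\[
\phi:\bigcup_nP_n\to\bigcup_n\wt P_n\quad\text{with}\quad\phi\circ f=F\circ\phi.
\]
By Corollary \ref{cor:poly}, every orbit in $\Int K(f)$ enters $P\setminus J(f)$, and one step later it is in $\Int P$. Hence $\phi$ is defined and conformal in $\Int K(f)$.

\begin{lem}\label{lem:semi}
The map $\phi$ extends continuously to $K(f)$, with $\phi\circ f=F\circ\phi$ and $\phi\circ\eta=\gamma$. If $x\in\bigcup_nP_n$ and $\gamma(t)=\phi(x)$, then $\eta(t)=x$.
\end{lem}

\begin{proof}
\textbf{Step 1} (Comparing the loops). Apply Proposition \ref{prop:loop} to $f$ with the chart $u=h^{-1}\circ\wt u$. By Corollary \ref{cor:poly}, the limit loop is $\eta$. On $\Sigma$, the map $h_n\circ u_n$ is a lift of $\wt u(2^nt,s)$ under $F^n$. The $2^n$ such lifts are the maps $\wt u_n(t+k/2^n,s)$. So there are $\tau_n\in\T$ with
\begin{equation}\label{eq:match}
h_n(u_n(t,s))=\wt u_n(t+\tau_n,s)\quad\text{for }0\leqslant s<1,
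\end{equation}
where the case $s=0$ follows by continuity. We take all limits along a subsequence on which $\tau_n$ converges, say to $\tau$. We claim that for $x\in\bigcup_nP_n$,
\begin{equation}\label{eq:iff}
\eta(t)=x\iff\gamma(t+\tau)=\phi(x).
\end{equation}

Suppose $\eta(t)=x$. By Proposition \ref{prop:loop}(b), $x=u_n(t_n,s_n)$ with $t_n\to t$, and $s_n<1$ since $x\notin Q_n$. For large $n$ we get $\phi(x)=\wt u_n(t_n+\tau_n,s_n)$, and this tends to $\gamma(t+\tau)$.

Conversely, suppose $\gamma(t+\tau)=\phi(x)$. In the same way $\phi(x)=\wt u_n(t_n,s_n)$ with $t_n\to t+\tau$ and $s_n<1$. Since $h_n$ is injective, $x=u_n(t_n-\tau_n,s_n)$ for large $n$, and this tends to $\eta(t)$.

By Proposition \ref{prop:loop}(c), a point of $J(f)\setminus\bigcup_nP_n$ has only one preimage under $\eta$. Together with \eqref{eq:iff}, this shows that
\[
\phi(\eta(t)):=\gamma(t+\tau)
\]
is a well-defined extension of $\phi$ to $K(f)$. Its restriction to $J(f)$ is continuous, since $\eta:\T\to J(f)$ is a quotient map.

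\medskip
\textbf{Step 2} (Continuity). In the plane of $F$ use a coordinate with $\infty\in\Int\wt Q$, so that $\phi$ is bounded. We apply the Walsh--Lebesgue theorem \cite[\S II.3]{Gam69}: if $K\subset\C$ is compact with connected complement, then every continuous function on $\partial K$ is a uniform limit of harmonic polynomials. With the maximum principle, it gives a continuous map $\Theta:K(f)\to\C$ which is harmonic in the interior and equals $\phi$ on $J(f)$.

The difference $\Theta-\phi$ is continuous on $P_n$ and harmonic in $\Int P_n$. Every point of $\partial P_n$ has the form $u_n(t,0)$. By \eqref{eq:match} and Proposition \ref{prop:loop}(a),
\[
(\Theta-\phi)(u_n(t,0))=\Theta(u_n(t,0))-\wt u_n(t+\tau_n,0)\longrightarrow\Theta(\eta(t))-\gamma(t+\tau)=0
\]
uniformly in $t$. The sets $P_n$ increase, so the maximum principle gives $\Theta=\phi$ on each of them. Thus $\phi=\Theta$ is continuous on $K(f)$.

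\medskip
\textbf{Step 3} (The shift is zero). The identity $\phi\circ f=F\circ\phi$ holds on the dense set $\bigcup_nP_n$, hence on $K(f)$. So $\phi\circ\eta=\gamma(\cdot+\tau)$ semiconjugates angle doubling to $F$. By Proposition \ref{prop:loop}(d), $\tau=0$. The last claim of the lemma is now part of \eqref{eq:iff}.
\end{proof}

\subsection{Existence and uniqueness of the mating}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\phi_\theta$ be the map of Lemma \ref{lem:semi}. The same construction applies to $f_\nu$, with the roles of $\wt P$ and $\wt Q$ exchanged. For this order of the cores, the charts $\wt u_n(-t,1-s)$ and the loop $\gamma(-t)$ have the properties in Proposition \ref{prop:loop}. We obtain continuous semiconjugacies $\phi_\theta:K(f_\theta)\to\EC$ and $\phi_\nu:K(f_\nu)\to\EC$, conformal in the interiors, with
\[
\phi_\theta(\eta_\theta(t))=\gamma(t)=\phi_\nu(\eta_\nu(-t)).
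\]
In particular, ray equivalent points have the same image.

It remains to see that the fiber over each $z\in\EC$ is non-empty and lies in one ray class. Let $X_\theta\subset K(f_\theta)$ and $X_\nu\subset K(f_\nu)$ be the sets of points whose orbits enter the core at $0$. They are mapped bijectively onto the disjoint sets $\bigcup_n\wt P_n$ and $\bigcup_n\wt Q_n$. By Corollary \ref{cor:poly}, any point of the fiber outside $X_\theta\sqcup X_\nu$ has the form $\eta_\theta(t)$ or $\eta_\nu(-t)$ with $\gamma(t)=z$. There are three cases.
\begin{itemize}
\item If $z=\phi_\theta(x)$ with $x\in X_\theta$, then $\gamma(t)=z$ implies $\eta_\theta(t)=x$ by Lemma \ref{lem:semi}. So every point of the fiber is ray equivalent to $x$.
\item The case $z\in\phi_\nu(X_\nu)$ is symmetric.
\item Otherwise $z\in\bigcap_n\wt A_n$. By Proposition \ref{prop:loop}(c), $z=\gamma(t)$ for exactly one $t$, and the fiber is $\{\eta_\theta(t),\eta_\nu(-t)\}$.
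\end{itemize}
Hence $F$ is a conformal mating of $f_\theta$ and $f_\nu$.

\medskip
Let $G$ be another conformal mating. The two pairs of semiconjugacies identify the same quotient space with $\EC$. So $G=T\circ F\circ T^{-1}$ for a homeomorphism $T$ which is conformal on the images of $\Int K(f_\theta)$ and $\Int K(f_\nu)$. In particular, $T$ preserves orientation. We claim that for $x\in\{0,\infty\}$, the multiplier of $G$ at $T(x)$ equals that of $F$ at $x$.

If $x$ is the center of a Siegel disk, then $T$ is conformal near $x$ and the claim is clear. Suppose $x$ is parabolic with multiplier $e^{2\pi\ii q/p}$. Each of the $p$ arcs $T(\wt\Psi_j([1,\infty)))$ is shifted into itself by $G^p$ and ends at $T(x)\in J(G)$. By the snail lemma \cite[Lemma 16.2]{Mil06}, such an arc can only end at a fixed point of $G^p$ which is attracting or has multiplier $1$. So the multiplier of $G^p$ at $T(x)$ is $1$. The arcs lie in different Fatou components, so they approach $T(x)$ along $p$ different attracting directions. Since $T$ preserves the cyclic order of the arcs, $G$ permutes these directions with rotation number $q/p$. Its multiplier is therefore $e^{2\pi\ii q/p}$.

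After a M\"obius conjugacy, $G$ fixes $0$ and $\infty$ with multipliers $e^{2\pi\ii\theta}$ and $e^{2\pi\ii\nu}$. Then
\[
G(z)=\frac{e^{2\pi\ii\theta}z+az^2}{1+e^{2\pi\ii\nu}az}\quad\text{for some }a\neq0,
\]
and $z\mapsto az$ conjugates $G$ to $F$.
\end{proof}

\end{document}
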